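\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ran}{\operatorname{Ran}}
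\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Cutoff in total variation for arbitrary small L\'evy noise]{The cutoff phenomenon in total variation for nonlinear Langevin systems with arbitrary small L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the total variation distance to equilibrium of a differential equation with a globally attracting hyperbolic fixed point, perturbed by small additive L\'evy noise. The noise has a logarithmic moment, but need not have densities, a scaling limit or infinitely many jumps. If the linearization is controllable, we prove cutoff with a bounded window and identify the profile. For nonlinear systems this was known for Brownian noise and for layered stable noise of index $\alpha>3/2$. For analytic vector fields we also remove the nondegeneracy. From every initial point other than the fixed point, either the distance is identically one or there is cutoff, at a time which depends on the noise only through the subspace it spans. For smooth vector fields satisfying a bracket condition, the distance converges on the logarithmic time scale to a step function. We give a dissipative system with Poisson noise for which this function has two steps, so that cutoff holds in Wasserstein distance and fails in total variation.
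\end{abstract}
\maketitle

\section{\textbf{Introduction}}
\noindent This article describes how the solution of the stochastic differential equation
\begin{equation}\label{eq:sde}
\ud X^\e_t(x)=-b(X^\e_t(x))\,\ud t+\e\,\ud L_t,\qquad X^\e_0(x)=x\in\RR^d,
\end{equation}
approaches equilibrium when $\e>0$ is small. Here $b\in\mathcal C^2(\RR^d,\RR^d)$, and $L$ is a nondeterministic L\'evy process with characteristic triplet $(a,\Sigma,\nu)$.

\begin{hyp}[Stability]\label{h:stab}
\textup{(i)} We have $b(0)=0$, the eigenvalues of $Q:=Db(0)$ have positive real parts, and $X^0_t(x)\to0$ as $t\to\infty$ for every $x$.
\textup{(ii)} For some scalar product and some $\delta,R>0$, we have $\la b(x),x\ra\ge\delta|x|^2$ whenever $|x|\ge R$.
\end{hyp}
\noindent This is weaker than the usual dissipativity condition, which asks for $b(0)=0$ and
\begin{equation}\label{eq:diss}
\la b(x)-b(x'),x-x'\ra\ge\delta|x-x'|^2\qquad\text{for all }x,x'\in\RR^d.
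\end{equation}

\begin{hyp}[Logarithmic moment]\label{h:log}
$\int_{|z|>1}\ln|z|\,\nu(\ud z)<\infty$.
\end{hyp}
\noindent For linear $b$, Hypothesis~\ref{h:log} is necessary for the existence of an invariant distribution \cite{SY}. We denote the space of random directions of the noise by
\[
E:=\operatorname{span}\big(\Ran\Sigma\cup\supp\nu\big).
\]

Barrera, H\"ogele and Pardo \cite{BHPW} proved that under \eqref{eq:diss} the system \eqref{eq:sde} has cutoff in Wasserstein distance for every L\'evy noise with a moment of positive order. They chose that distance because total variation, in which cutoff is classically formulated, appeared to require regular densities. Their total variation theorem \cite{BHPTV} is confined to a class of layered stable processes of index $\alpha>3/2$. We answer the total variation question for general L\'evy noise. The answer has three parts.
\begin{enumerate}
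\item If $E+QE+\dots+Q^{d-1}E=\RR^d$, there is cutoff with a bounded window from every $x\ne0$ and for every $L$ (Theorem~\ref{t:1}). Stable processes of all indices are covered, and so is a single Poisson process.
\item If $b$ is analytic and $L$ takes values in $E$, no nondegeneracy is needed. Either the distance to equilibrium equals one for all times, or there is cutoff at time $\theta^x|\ln\e|$ (Theorem~\ref{t:2}). The constant $\theta^x$ depends on $L$ only through $E$, and it can exceed its Wasserstein counterpart.
\item For smooth $b$ the distance on the scale $|\ln\e|$ converges to a step function (Theorem~\ref{t:3}). It can have several steps, even under \eqref{eq:diss}.
\end{enumerate}

The subject was initiated by Barrera and Jara, who treated Brownian noise in one dimension \cite{BJ1} and then in all dimensions \cite{BJ2}. Barrera and Pardo \cite{BP} treated linear drift with L\'evy noise, under regularity assumptions on the densities. Lee, Ramil and Seo \cite{LRS} treated the underdamped Langevin equation, in which the Brownian noise is degenerate. In these works and in \cite{BHPTV} the linearization is controllable, so they belong to the setting of (1). Pedrotti and Salez \cite{PS} bound the mixing window of a general Markov process in terms of a Poincar\'e constant of its time marginals. Such a constant is not available here, and Examples~\ref{ex:stair} and~\ref{ex:frechet} show that the window can be unbounded.

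The proofs use no density estimate. We regard the position as a function of the jump times and of finitely many Gaussian coordinates. We show that it becomes a submersion with a probability tending to one, uniformly in the starting point. This turns weak convergence into convergence in total variation. The perturbation of jump times goes back to Carlen and Pardoux \cite{CP}, and Kulik \cite{Ku} used it for convergence in variation. The passage from submersions to total variation is the stratification method of Davydov, see \cite{DLS,ABP}. Our rank argument follows the pattern of Bismut's proof of H\"ormander's theorem \cite{Bi}.

Without controllability the equilibrium has different sizes $\e,\e^2,\dots$ in different directions. We describe them with the graded coordinates of control theory \cite{BS,He}. The mixing time is then a random variable, determined by decay rates of the Taylor coefficients of $X^\e$ in $\e$. Cutoff becomes a zero-one law for polynomials of $L$, which we derive from the decoupling inequality of Costello, Tao and Vu \cite{CTV}.

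Section~\ref{s:main} contains the setting and the theorems, Section~\ref{s:ex} four examples, and Section~\ref{s:proofs} the proofs. Appendix~\ref{a:A} constructs the invariant measure and the coordinates. Appendix~\ref{a:B} contains the total variation estimate.

\section{\textbf{Setting and main results}}\label{s:main}
\subsection{The distance to equilibrium}
We write $\dtv(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$ and allow random variables as arguments in place of their laws.

\begin{prop}[Invariant distributions]\label{p:inv}
Assume Hypotheses~\ref{h:stab} and~\ref{h:log}. For small $\e$ the solutions of \eqref{eq:sde} are global, and every nonempty closed set which the process cannot leave carries an invariant distribution. There is $R'$ such that $\mu^\e(|x|\le R')\to1$ as $\e\to0$ for every choice of invariant distributions $\mu^\e$.
\end{prop}
\noindent Hypothesis~\ref{h:stab}(ii) is used only here, so any Lyapunov function giving the same conclusion may replace it. Under \eqref{eq:diss} the invariant distribution is unique. Given $\mu^\e$, we study the nonincreasing function
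\[
\DD^x_\e(t):=\dtv\big(X^\e_t(x),\mu^\e\big).
\]

\subsection{Hartman--Grobman asymptotics}
A $\mathcal C^2$ sink is conjugate to its linearization by a $\mathcal C^1$ map tangent to the identity \cite{Ha}. With the Jordan form of $Q$ this gives the following fact, as in \cite[Lemma~B.2]{BJ2}. For $x\ne0$ there are $\fq>0$, an integer $\ell\ge1$ and a trigonometric polynomial $v:\RR\to\RR^d$ with $\inf|v|>0$, all depending on $x$, such that
\begin{equation}\label{eq:HG}
X^0_t(x)=t^{\ell-1}e^{-\fq t}\big(v(t)+o(1)\big)\qquad\text{as }t\to\infty.
\end{equation}
Let $\omega(x)$ be the set of accumulation points of $v(t)$ as $t\to\infty$.

\subsection{The bracket filtration}
Let $b$ be smooth. We identify $e\in E$ with a constant vector field and put $[F,G]=DG\,F-DF\,G$. Let $V_k$ be the span of the values at $0$ of all iterated brackets of $b$ and elements of $E$ with at most $k$ factors from $E$. Then $V_0=\{0\}$ and $V_1=E+QE+\dots+Q^{d-1}E$. The last formula defines $V_1$ also for $b\in\mathcal C^2$.

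The sequence $V_k$ increases to a space $V_\kappa$, whose dimension we call $n$. Since $[F,b](0)=QF(0)$, each $V_k$ is invariant under $Q$. Let $Q_k$ be the map induced on $V_k/V_{k-1}$, and let $q_k$ be the least real part of its eigenvalues ($q_k=\infty$ if the quotient is trivial). Define
\[
\Theta:=\Big\{\frac{k-j}{\operatorname{Re}\lambda}:\ 0\le j<k\le\kappa,\ \lambda\text{ an eigenvalue of }Q_k\Big\},\qquad
\theta_*:=\max\Theta=\max_k\frac{k}{q_k}.
\]

\begin{lem}[The accessible manifold]\label{l:M}
Let $b$ be real analytic and satisfy Hypothesis~\ref{h:stab}. There is a closed analytic submanifold $M\ni0$ of dimension $n$, determined by $b$ and $E$, to which $b$ and $E$ are tangent. If $L$ takes values in $E$, then $X^\e$ can neither leave nor enter $M$.
\end{lem}
\noindent If $b$ is smooth and $n=d$, we put $M=\RR^d$. In both cases $M$ has the following coordinates.

\begin{lem}[Graded chart]\label{l:chart}
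Near $0$ there is a smooth chart $y=(y^1,\dots,y^\kappa)$ of $M$, with $y(0)=0$ and $y^k\in V_k/V_{k-1}$, which has the following properties. Give weight $k$ to the coordinates in $y^k$, and let $B$ be the field $b$ written in the chart.
\begin{itemize}
\item[a)] $y(x+e)=y(x)+e$ for all $e\in E\subset V_1$.
\item[b)] $B^k(y)=Q_ky^k+P^k(y^1,\dots,y^{k-1})+\sum_\alpha g_\alpha(y)y^\alpha$. Here $P^k$ is a homogeneous polynomial of weight $k$, the $g_\alpha$ are smooth, and the sum is over finitely many monomials of weight greater than $k$.
\item[c)] The iterated brackets of $E$ and $\hat B:=(Q_ky^k+P^k)_{k\le\kappa}$ span $\RR^n$ at $0$.
\end{itemize}
\end{lem}
\noindent Both lemmas are proved in Appendix~\ref{a:A}. We call any chart with properties a)--c) graded.

\subsection{Main results}
Hypotheses~\ref{h:stab} and~\ref{h:log} are assumed throughout. Let $\oO_\infty:=\int_0^\infty e^{-Qt}\ud L_t$ and $\pP(u):=\dtv(u+\oO_\infty,\oO_\infty)$.

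\begin{thm}[Window and profile cutoff]\label{t:1}
Let $V_1=\RR^d$ and let $\mu^\e$ be any invariant distribution. Then $\oO_\infty$ has a density, and for every $x\ne0$
\begin{equation}\label{eq:t1}
\lim_{\e\to0}\ \sup_{t\ge0}\Big|\DD^x_\e(t)-\pP\big(X^0_t(x)/\e\big)\Big|=0.
\end{equation}
In particular, $\ft^x_\e:=\frac1\fq|\ln\e|+\frac{\ell-1}{\fq}\ln|\ln\e|$ satisfies
\[
\lim_{r\to-\infty}\liminf_{\e\to0}\DD^x_\e(\ft^x_\e+r)=1,\qquad
\lim_{r\to\infty}\limsup_{\e\to0}\DD^x_\e(\ft^x_\e+r)=0.
\]
The limit of $\DD^x_\e(\ft^x_\e+r)$ exists for all $r\in\RR$ if and only if $u\mapsto\pP(\lambda u)$ is constant on $\omega(x)$ for every $\lambda>0$. It then equals $\pP(\fq^{1-\ell}e^{-\fq r}u)$ for any $u\in\omega(x)$.
\end{thm}
\noindent The existence of the density is due to Yamazato \cite{Ya}; it also follows from our proof.

In the next two theorems $L$ takes values in $E$. This only excludes a deterministic drift of $L$ transverse to all its random directions.

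\begin{thm}[Cutoff without nondegeneracy]\label{t:2}
Let $b$ be real analytic, let $L$ take values in $E$, and let $\mu^\e$ be any invariant distribution carried by $M$.
\begin{enumerate}
\item If $x\notin M$, then $\DD^x_\e(t)=1$ for all $t\ge0$.
\item If $x\in M\setminus\{0\}$, there is $\theta^x\in\Theta$, depending only on $b$, $E$ and $x$, such that
\begin{equation}\label{eq:t2}
\lim_{\e\to0}\DD^x_\e(s|\ln\e|)=
\begin{cases}1&\text{if }0<s<\theta^x,\\ 0&\text{if }s>\theta^x.\end{cases}
\end{equation}
\item For almost every $x\in M$, \eqref{eq:t2} holds with $\theta^x=\theta_*$. For every compact $K\subset M$ of positive volume in $M$, the worst-case distance $\sup_{x\in K}\DD^x_\e$ has cutoff at $\theta_*|\ln\e|$ in the same sense.
\end{enumerate}
\end{thm}

\begin{thm}[Smooth vector fields]\label{t:3}
Let $b$ be smooth with $V_\kappa=\RR^d$, let $L$ take values in $E$, and let $\mu^\e$ be any invariant distribution.
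\begin{enumerate}
\item For every $x\ne0$ there is a random variable $\theta$ with values in the finite set $\Theta$ such that
\[
\lim_{\e\to0}\DD^x_\e(s|\ln\e|)=\PP(\theta>s)\qquad\text{for all }s\in(0,\infty)\setminus\Theta.
\]
\item Part \textup{(3)} of Theorem~\ref{t:2} holds with $M=\RR^d$.
\item If $\la p,L_1\ra$ is atomless for every $p\in E\setminus\{0\}$, then part \textup{(2)} of Theorem~\ref{t:2} holds as well.
\item Without this condition $\theta$ can be nonconstant, even if \eqref{eq:diss} holds and $L$ has bounded jumps.
\end{enumerate}
\end{thm}

\begin{rem}
The variable $\theta$ is given explicitly by \eqref{eq:theta} with $w=L$. The point $x=0$ has to be excluded, since its mixing time stays bounded by Lemma~\ref{l:relax}. Theorem~\ref{t:2} locates the cutoff to first order only, and Example~\ref{ex:frechet} shows that its window need not be bounded.
\end{rem}

\section{\textbf{Examples}}\label{s:ex}
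\begin{examp}[The Fermi--Pasta--Ulam--Tsingou potential]
Let $b(x)=(1+|x|^2)x$ and let $L$ take values in $E$. Then $M=E$. From $x\notin E$ the distance is always one, although \cite{BHPW} gives a Wasserstein profile if $L$ has a moment. For $x\in E\setminus\{0\}$ we have $e^tX^0_t(x)\to x/\sqrt{1+|x|^2}$, and Theorem~\ref{t:1}, applied in $E$, gives
\[
\lim_{\e\to0}\DD^x_\e(|\ln\e|+r)=\pP\big(e^{-r}x/\sqrt{1+|x|^2}\big).
\]
Suppose that $d=1$ and that $L$ is compound Poisson with rate one and standard exponential jumps. Then $\oO_\infty$ is standard exponential and $\pP(u)=1-e^{-|u|}$, so the profile is of Gumbel type.
\end{examp}

\begin{examp}[The Lorenz system with one Poisson clock]
Let $\sigma,\beta>0$, $\beta\ne2$, $0<\rho<1$ and
\[
b(x)=\big(\sigma(x_1-x_2),\ x_2-\rho x_1+x_1x_3,\ \beta x_3-x_1x_2\big).
\]
Hypothesis~\ref{h:stab} holds for the norm $(x_1^2/\sigma+x_2^2+x_3^2)^{1/2}$. Let $L$ be a Poisson process in the direction $e_1$. Then $V_1$ is the plane $x_3=0$. With $F=[e_1,b]$, the third component of $[F,[F,b]](0)$ is $\rho(\beta-2)$, so $V_2=\RR^3$. There is cutoff from every $x\ne0$, and for almost every $x$ it occurs at
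\[
\max\{1/q_1,\,2/\beta\}\,|\ln\e|,\qquad q_1=\tfrac12\big(\sigma+1-\sqrt{(\sigma-1)^2+4\sigma\rho}\big).
\]
For small $\beta$ this is twice the time that a typical orbit needs to come within $\e$ of the origin.
\end{examp}

\begin{examp}[A dissipative system without cutoff]\label{ex:stair}
Let $\chi\ge0$ be smooth and positive exactly on $(1,2)$, and let
\[
b(x)=\big(x_1,\ x_2,\ \tfrac12x_3-\eta(1-\cos x_1)-\eta\chi(x_2)\sin x_1\big).
\]
For small $\eta>0$ condition \eqref{eq:diss} holds. Let $L=(N^1,N^2,0)$ with independent Poisson processes of rate one. Then $V_1=E$, $V_2=\RR^3$, and the identity is a graded chart with weights $1,1,2$. For $x=(0,2,0)$ we have $X^0_t=(0,2e^{-t},0)$. The coefficient of $\e$ in the third coordinate of $X^\e_t$ is
\[
\eta\, e^{-t/2}\int_0^t e^{s/2}\chi(2e^{-s})\int_0^se^{-(s-r)}\,\ud N^1_r\,\ud s.
\]
It vanishes identically if $N^1$ does not jump before time $\ln2$, which has probability $1/2$. Otherwise it is eventually a positive multiple of $e^{-t/2}$. By \eqref{eq:theta}, $\theta=1$ in the first case and $\theta=2$ in the second. Hence
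\[
\lim_{\e\to0}\DD^x_\e(s|\ln\e|)=\tfrac12\qquad\text{for all }1<s<2.
\]
By \cite[Theorem~1]{BHPW}, the same system has Wasserstein cutoff at time $|\ln\e|$.
\end{examp}

\begin{examp}[An unbounded window]\label{ex:frechet}
Let $b(x)=(x_1,x_2,x_3-\eta\sin x_1\sin x_2)$ with small $\eta>0$, and $x=(0,1,0)$. Let $L=(L^1,L^2,0)$, where $L^2$ is a Brownian motion and $L^1$ is an independent compound Poisson process of rate one, whose jumps exceed $z\ge e$ with probability $(\ln z)^{-2}$. The identity is again a graded chart with weights $1,1,2$.

Put $O^i_t=\int_0^te^{-(t-s)}\ud L^i_s$ and $t=|\ln\e|+r|\ln\e|^{1/2}$ with $r>0$. The first two coordinates of $X^\e_t$ are $O_\PP(\e)$. The third is
\[
\eta\int_0^te^{-(t-s)}\sin(\e O^1_s)\sin(e^{-s})\,\ud s+O_\PP(\e^2).
\]
Since $\e\sup_{s\le t}O^1_s\to0$, the integral is comparable to $\e e^{-t}\int_0^tO^1_s\ud s$. Comparison with the largest jump shows that $t^{-1/2}\ln\int_0^tO^1_s\ud s$ converges in law to the distribution function $e^{-1/r^2}$. So the third coordinate is $O(\e^2)$ with asymptotic probability $e^{-1/r^2}$, and is of larger order otherwise. Lemma~\ref{l:relax} and the Markov property, applied with $r'\uparrow r$, give the Fr\'echet profile
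\[
\lim_{\e\to0}\DD^x_\e\big(|\ln\e|+r|\ln\e|^{1/2}\big)=1-e^{-1/r^2}.
\]
\end{examp}

\section{\textbf{Proofs of the main results}}\label{s:proofs}
We treat the three theorems together. For Theorem~\ref{t:1} we take $M=\RR^d$, $\kappa=1$, $y$ the identity and $\hat B(z)=Qz$, and driving paths have values in $\RR^d$. For the other two, driving paths have values in $E$. We extend $y$ to a Borel injection $M\to\RR^n$, which preserves total variation distances. Limits as $\e\to0$ may be taken along any sequence.

\subsection{The rescaled process}
For a c\`adl\`ag path $w$ with $w_0=0$, let $X[w]$ solve $X_t=x-\int_0^tb(X_s)\ud s+w_t$. Thus $X^\e=X[\e L]$. Put
\[
\bar w_t=\sup_{s\le t}|w_s|,\qquad \osc_m(w)=\sup_{m\le s\le m+1}|w_s-w_m|\quad(m=0,1,\dots).
\]
A function is called \emph{tempered} if it is bounded by $e^{o(t)}$ as $t\to\infty$. The variables $\osc_m(L)$ are i.i.d.\ with a finite logarithmic moment \cite[Theorems~25.3 and~25.18]{Sa}. By the Borel--Cantelli lemma $L$ is almost surely tempered, and $\sum_me^{-\gamma m}\osc_m(L)<\infty$ for all $\gamma>0$.

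By Lemma~\ref{l:chart}a), while $X[w]$ stays in the chart, $Y=y(X[w])$ solves
\begin{equation}\label{eq:Y}
Y_t=Y_0-\int_0^tB(Y_s)\,\ud s+w_t.
\end{equation}
Let $\delta_ry=(ry^1,\dots,r^\kappa y^\kappa)$ and $\|y\|=\max_k|y^k|^{1/k}$, so that $\|\delta_ry\|=r\|y\|$. The fields $B_r=\delta_r^{-1}\circ B\circ\delta_r$ converge to $\hat B$ in $\mathcal C^1_{\rm loc}$ as $r\to0$. The rescaled process $Z^\e=\delta_\e^{-1}y(X^\e)$ and its limit $\hat Z$ satisfy
\[
\ud Z^\e=-B_\e(Z^\e)\,\ud t+\ud L,\qquad \ud\hat Z=-\hat B(\hat Z)\,\ud t+\ud L,
\]
the first equation being valid in the chart. The second is triangular and has global solutions. We write $Z^\e(z)$ and $\hat Z(z)$ when the initial point is $z$.

\begin{lem}\label{l:contr}
Let $0<\gamma<1/\theta_*$. There are $r_0,C>0$ with the following property. If $\|Y_0\|\le r_0$ and $\osc_m(w)\le r_0$ for all $m\le t$, then the solution of \eqref{eq:Y} stays in the chart up to time $t$, and
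\[
\|Y_t\|\le Ce^{-\gamma t}\|Y_0\|+C\sum_{m\le t}e^{-\gamma(t-m)}\osc_m(w).
\]
With $\hat B$ in place of $B$ this holds with $r_0=\infty$.
\end{lem}
\begin{proof}
Take $\gamma<\gamma'<1/\theta_*$, so that $q_k>k\gamma'$ for all $k$. Solving $\dot z=-\hat B(z)$ block by block gives $\|z_t\|\le Ce^{-\gamma't}$ for $\|z_0\|\le1$. Fix an integer $T$ with $Ce^{-\gamma'T}\le\frac12e^{-\gamma T}$. By continuous dependence there is $K$ with the following property. For small $r$, every solution with field $B_r$, initial norm at most $1$ and driving path bounded by $1/K$ has norm at most $K$ on $[0,T]$ and at most $e^{-\gamma T}$ at time $T$.

Apply this to $\delta_r^{-1}Y$ with $r=\max\{\|Y_0\|,K\bar w_T\}$. We get $\|Y_T\|\le e^{-\gamma T}r$ and $\sup_{s\le T}\|Y_s\|\le Kr$. Iterating, with $w$ stopped at time $t$, proves the bound. The field $\hat B$ is invariant under the rescaling, so it needs no restriction on $r$.
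\end{proof}

The following estimate, proved in Appendix~\ref{a:B}, replaces all regularity assumptions on $L$.

\begin{prop}\label{p:TV}
There is a function $\pi(T)$, tending to $0$ as $T\to\infty$, such that for all $z\in\RR^n$ and $z_\e\to z$
\[
\limsup_{\e\to0}\dtv\big(Z^\e_T(z_\e),\hat Z_T(z)\big)\le\pi(T).
\]
Moreover, the singular part of the law of $\hat Z_T(z)$ has mass at most $\pi(T)$.
\end{prop}

\begin{cor}\label{c:up}
Let $t_\e\to\infty$, and let the initial laws of $Z^\e$ be arbitrary. If $Z^\e_{t_\e-T}$ converges in law for every $T\ge0$, then $Z^\e_{t_\e}$ converges in total variation.
\end{cor}
\begin{proof}
Fix $T$. By Skorokhod's theorem there are $\zeta_\e\to\zeta$ almost surely, independent of $L$, such that $\zeta_\e$ has the law of $Z^\e_{t_\e-T}$. Then $Z^\e_{t_\e}$ has the law of $Z^\e_T(\zeta_\e)$, so its weak limit is the law of $\hat Z_T(\zeta)$. By Proposition~\ref{p:TV} and Fatou's lemma, the distance between these two laws has upper limit at most $\pi(T)$. Let $T\to\infty$.
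\end{proof}

\begin{lem}\label{l:relax}
The process $\hat Z$ has an invariant distribution $\hat\mu$ with a density, and the following hold.
\begin{itemize}
\item[a)] The image of $\mu^\e$ under $\delta_\e^{-1}y$ converges to $\hat\mu$ in total variation.
\item[b)] Let $0<\gamma<1/\theta_*$, let $x_\e$ stay in a compact subset of $M$, and let $t_\e\to\infty$. If $e^{-\gamma t_\e}\min\{\|y(x_\e)\|,1\}=o(\e)$, then $\DD^{x_\e}_\e(t_\e)\to0$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{l:contr}, $\hat Z_t(z)$ is tight in $t$ and almost surely tempered, locally uniformly in $z$. The $k$-th block of $\hat Z(z)-\hat Z(z')$ solves a linear equation with matrix $-Q_k$, whose forcing is at most a tempered multiple of the lower blocks. By induction on $k$ this difference decays exponentially. Tightness and the Markov property now show that $\hat Z_T(z)$ converges in law, locally uniformly in $z$, to an invariant distribution $\hat\mu$. It has a density by Proposition~\ref{p:TV}.

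Let $x_\e,t_\e$ be as in b), and assume first that $\|y(x_\e)\|\le r_0$ and $t_\e=O(|\ln\e|)$. As $L$ is tempered, Lemma~\ref{l:contr} applies to $w=\e L$ with probability tending to one. It shows that, for every $T$, the variable $\|Z^\e_{t_\e-T}\|$ is asymptotically dominated in law by $C\sum_me^{-\gamma m}\osc_m(L)$. This bound does not depend on $T$. Using the Markov property at $t_\e-T$, and letting first $\e\to0$ and then $T\to\infty$, we find that $Z^\e_{t_\e}$ converges in law to $\hat\mu$. The same applies with $t_\e-T$ in place of $t_\e$. By Corollary~\ref{c:up} the convergence holds in total variation.

Since $x_\e$ was arbitrary, this convergence is uniform in the initial point and extends to random initial points. The flow carries any compact subset of $M$ into $\{\|y\|\le r_0/2\}$ in a fixed time. So the Markov property removes the restriction $\|y(x_\e)\|\le r_0$. Starting from $\mu^\e$, with $t_\e=2|\ln\e|/\gamma$, and using Proposition~\ref{p:inv}, we obtain a). Then b) follows, and monotonicity removes the restriction on $t_\e$.
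\end{proof}

\subsection{Expansion in the noise intensity}
Fix $x\in M\setminus\{0\}$. The system $\dot\xi=-Db(X^0_t)\xi$ is uniformly exponentially stable, because its matrix tends to $-Q$. The function $U=X[w]-w$ solves $\dot U=-b(U+w)$. The implicit function theorem therefore shows that $w\mapsto X[w]$ is as smooth as $b$ near $w=0$, for the supremum norm on $[0,\infty)$. Moreover, $X_t[w]$ depends only on $w$ up to time $t$. If $b\in\mathcal C^J$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Big|X_t[\e w]-\sum_{j<J}\e^jX^{(j)}_t[w]\Big|\le C(\e\bar w_t)^J\quad\text{if }\e\bar w_t\le 1/C,\qquad
|X^{(j)}_t[w]|\le C\bar w_t^{\,j}.
\end{equation}
Here $C$ does not depend on $t$ or $w$, and $X^{(j)}_t[w]$ is a continuous homogeneous polynomial of degree $j$ in $w$.

\subsection{Proof of Theorem~\ref{t:1}}
Here $\hat\mu$ is the law of $\oO_\infty$, so $\oO_\infty$ has a density. Hence $\pP$ is continuous, $\pP(0)=0$, and $\pP(u)\to1$ as $|u|\to\infty$.

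The process $\mathcal Y=X^{(1)}[L]$ solves $\ud\mathcal Y=-Db(X^0_t)\mathcal Y\ud t+\ud L$ and is tempered. The difference $\mathcal Y-\hat Z(0)$ solves a linear equation with matrix $-Q$ and forcing $(Q-Db(X^0_t))\mathcal Y_t$, which decays exponentially. Thus $\mathcal Y_t$ converges in law to $\oO_\infty$. By \eqref{eq:taylor} with $J=2$,
\begin{equation}\label{eq:first}
(X^\e_{t_\e}-X^0_{t_\e})/\e-\mathcal Y_{t_\e}\to0\quad\text{almost surely, whenever }t_\e=O(|\ln\e|).
\end{equation}

It suffices to prove \eqref{eq:t1} along arbitrary times $t_\e$. Passing to a subsequence leaves three cases.

If $t_\e/|\ln\e|\to\infty$, both terms tend to $0$ by Lemma~\ref{l:relax}b).

If $t_\e=O(|\ln\e|)$ and $|X^0_{t_\e}|/\e\to\infty$, both terms tend to $1$ by \eqref{eq:first} and Lemma~\ref{l:relax}a).

If $t_\e=O(|\ln\e|)$ and $X^0_{t_\e}/\e\to u$, then $t_\e\to\infty$ and $X^0_{t_\e-T}/\e\to e^{TQ}u$ for every $T$. By \eqref{eq:first}, $Z^\e_{t_\e-T}$ converges in law to $e^{TQ}u+\oO_\infty$. Corollary~\ref{c:up} and Lemma~\ref{l:relax}a) give $\DD^x_\e(t_\e)\to\pP(u)$.

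This proves \eqref{eq:t1}. For $t=\ft^x_\e+r$, formula \eqref{eq:HG} gives $X^0_t/\e=\fq^{1-\ell}e^{-\fq r}v(t)+o(1)$. So the accumulation points of $\DD^x_\e(\ft^x_\e+r)$ are exactly the numbers $\pP(\fq^{1-\ell}e^{-\fq r}u)$ with $u\in\omega(x)$. Since $\omega(x)$ is compact and omits $0$, the remaining claims follow.\qed

\subsection{Derivation of the step function}
From now on we are in the setting of Theorem~\ref{t:2} or~\ref{t:3}, and $x\in M\setminus\{0\}$. For large $t$, the expansion \eqref{eq:taylor} holds equally for $y(X_t[\e w])$. Let $y^{j,k}_t[w]$ be the coefficient of $\e^j$ in its $k$-th block. For tempered $w$ all these coefficients are tempered. Define
\begin{equation}\label{eq:theta}
\lambda_{j,k}(w):=-\limsup_{t\to\infty}\frac1t\ln|y^{j,k}_t[w]|\in[0,\infty],\qquad
\theta(w):=\max_{0\le j<k\le\kappa}\frac{k-j}{\lambda_{j,k}(w)}.
\end{equation}
Thus $\theta(w)|\ln\e|$ is, to first order, the time by which every term $\e^jy^{j,k}_t$ has fallen to the equilibrium size $\e^k$.

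\begin{lem}\label{l:exp}
Let $w$ be tempered.
\begin{itemize}
\item[a)] $0<\theta(w)\le\theta_*$.
\item[b)] Let $\theta\ge\theta(w)$, and let $k$ be such that $\lambda_{i,l}(w)>(l-i)/\theta$ for all $i<l<k$. Fix $j<k$. Let $\Pi$ be the spectral projection of $Q_k$ for the eigenvalues with real part $(k-j)/\theta$. Then the limit
\[
c[w]:=\lim_{t\to\infty}e^{tQ_k}\Pi\,y^{j,k}_t[w]
\]
exists. If $c[w]\ne0$, then $t^{-1}\ln|y^{j,k}_t|\to-(k-j)/\theta$. If $c[w]=0$, then $\lambda_{j,k}(w)>(k-j)/\theta$.
\item[c)] $\theta(w)\in\Theta$.
\end{itemize}
\end{lem}
\begin{proof}
a) The orbit of $x\ne0$ decays at most exponentially. So some $\lambda_{0,k}$ is finite, and $\theta(w)>0$. Let $\gamma<1/\theta_*$ and $\e_t=e^{-\gamma t}/(1+\bar w_t)$. For large $t$ and $0\le\e\le\e_t$, Lemma~\ref{l:contr} gives $\|y(X_t[\e w])\|\le Ce^{-\gamma t}$. By \eqref{eq:taylor} with $J=k$, the polynomial $\sum_{j<k}\e^jy^{j,k}_t$ is therefore $O(e^{-\gamma kt})$ on $[0,\e_t]$. All norms on polynomials of degree less than $k$ are equivalent, so $|y^{j,k}_t|\le Ce^{-\gamma kt}\e_t^{-j}$. Hence $\lambda_{j,k}\ge\gamma(k-j)$.

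b) Take the coefficient of $\e^j$ in the $k$-th block of \eqref{eq:Y}, driven by $\e w$. The driving term contributes only to $j=k=1$. For $j<k$, Lemma~\ref{l:chart}b) gives
\[
\dot y^{j,k}=-Q_ky^{j,k}+f.
\]
Here $f$ is a finite sum of tempered multiples of products $\prod_iy^{j_i,k_i}$, and each factor decays at a rate of at least $(k_i-j_i)_+/\theta$. The products are of two kinds. Those coming from the remainder have $\sum j_i\le j$ and $\sum k_i>k$, so they decay at a rate of at least $(k+1-j)/\theta$. Those coming from $P^k$ have $\sum j_i=j$, $\sum k_i=k$ and all $k_i<k$. One of their factors has $j_i<k_i$, and by assumption its rate is strictly greater than $(k_i-j_i)/\theta$.

So $f$ decays at a rate strictly greater than $\lambda:=(k-j)/\theta$. Variation of constants gives $y^{j,k}_t=e^{-tQ_k}c+O(e^{-\lambda't})$ for some $\lambda'>\lambda$, where $c$ lies in the spectral subspace with real parts at most $\lambda$. Since $\lambda_{j,k}\ge\lambda$, we have $c=\Pi c$. Thus $c=c[w]$, and b) follows.

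c) Apply b) with $\theta=\theta(w)$ and with the least $k$ for which the maximum in \eqref{eq:theta} is attained. For a maximizing $j$ we get $c[w]\ne0$, hence $\Pi\ne0$.
\end{proof}

\begin{prop}\label{p:step}
For $s\in(0,\infty)\setminus\Theta$ we have $\DD^x_\e(s|\ln\e|)\to\PP(\theta(L)>s)$.
\end{prop}
\begin{proof}
Fix a tempered path $w$. Put $\theta=\theta(w)$ and $Y(s)=y(X_{s|\ln\e|}[\e w])$. By \eqref{eq:taylor},
\begin{equation}\label{eq:Ys}
Y^k(s)=\sum_{j<k}\e^jy^{j,k}_{s|\ln\e|}+O(\e^{k-o(1)}).
\end{equation}
For $s>\theta$ this gives $\|Y(s)\|\le\e^{1-o(1)}$.

Now let $k$ be minimal such that the maximum in \eqref{eq:theta} is attained at some $(j,k)$. By Lemma~\ref{l:exp}b), for each such $j$ the $j$-th term of \eqref{eq:Ys} has size $\e^{k-(k-j)(1-s/\theta)+o(1)}$. If $s<\theta$ is close enough to $\theta$, all other terms are at most $\e^{k-o(1)}$. The least such $j$ then dominates, and $\|Y(s)\|\ge\e^{1-\eta}$ for some $\eta>0$ and all small $\e$. It follows that $\|Y(s')\|/\e\to\infty$ for every $0<s'<\theta$. Indeed, if $\|Y(s')\|=O(\e)$ along a sequence, then Lemma~\ref{l:contr} gives $\|Y(s)\|\le\e^{1-o(1)}$ for all $s>s'$, a contradiction.

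Take $w=L$. By Lemma~\ref{l:relax}a), the set $\{\|y\|\le K\e\}$ has $\mu^\e$-measure close to one when $K$ is large. Testing with it gives $\liminf\DD^x_\e(s|\ln\e|)\ge\PP(\theta(L)>s)$.

For the upper bound, choose $s'<s$ with $[s',s]\cap\Theta=\emptyset$, some $\gamma<1/\theta_*$, and $0<\eta<\min\{1,\gamma(s-s')\}$. The probability of $\|Y(s')\|\le\e^{1-\eta}$ has lower limit at least $\PP(\theta(L)<s)$. From all such points the distance after a further time $(s-s')|\ln\e|$ tends uniformly to $0$, by Lemma~\ref{l:relax}b). The Markov property concludes the proof.
\end{proof}

\subsection{The zero-one law}
Let $\mathcal T$ be the Fr\'echet space of tempered c\`adl\`ag paths in $E$ starting at $0$, with the norms $\sup_te^{-t/m}|w_t|$, $m\ge1$. We call a path $e\ind_{[s,\infty)}$, with $e\in E$ and $s>0$, a \emph{kick at time $s$}. Finite sums of kicks are dense in $\mathcal T$. By Lemma~\ref{l:exp}c) we may define
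\[
\theta^x:=\max_{w\in\mathcal T}\theta(w)\in\Theta.
\]
This number depends only on $b$, $E$ and $x$.

\begin{prop}\label{p:01}
Assume that $b$ is analytic, or that $\la p,L_1\ra$ is atomless for every $p\in E\setminus\{0\}$. Then $\theta(L)=\theta^x$ almost surely.
\end{prop}
\begin{proof}
\emph{Step 1: a polynomial.} Let $k$ be minimal such that $\lambda_{j,k}(w)=(k-j)/\theta^x$ for some $w\in\mathcal T$ and some $j<k$, and fix this $j$. Then Lemma~\ref{l:exp}b) applies to every $w\in\mathcal T$ with $\theta=\theta^x$. The map $c$ does not vanish identically, and $c[w]\ne0$ implies $\theta(w)=\theta^x$. Replace $c$ by one of its nonzero scalar components. We must show that $\PP(c[L]=0)=0$.

If $j=0$, then $c$ is a nonzero constant and we are done. Let $j\ge1$. As a pointwise limit of continuous homogeneous polynomials, $c$ is the diagonal of a symmetric $j$-linear form $\bc$. By the Banach--Steinhaus theorem, $\bc$ is continuous in each argument. Hence $\bc$ is nonzero on some $j$-tuple of kicks.

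\emph{Step 2: dependence on the times of the kicks.} Let $w_1,\dots,w_j$ be constant after time $T$. The functional
\[
\mathbf J:\ f\mapsto\partial_{\e_1}\cdots\partial_{\e_j}\big|_{0}\,f\big(X_T[\e_1w_1+\dots+\e_jw_j]\big)
\]
belongs to the finite-dimensional space of distributions of order at most $j$ supported at $X^0_T$. After time $T$ the motion follows the flow. So for large $t$ the polarization of $e^{tQ_k}\Pi y^{j,k}_t$ is a linear function of $\mathbf J$. These linear functions converge on the span of all possible values of $\mathbf J$. Thus $\bc(w_1,\dots,w_j)$ is a fixed linear function of $\mathbf J$.

For kicks at times $s_1\le\dots\le s_j\le T$, the point $X_T$ is a composition of flows and translations. Consequently $\bc$ is a smooth function of these times, and an analytic one if $b$ is analytic. The same holds for the last arguments when the first ones are arbitrary paths which are constant from some time before the kicks.

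It follows that there are disjoint compact intervals $I_1<\dots<I_j$ in $(0,\infty)$ such that $\bc$ does not vanish on all tuples of kicks with times in $I_1\times\dots\times I_j$. If $b$ is analytic, any nontrivial intervals will do, and we take them all of a large length $S$.

\emph{Step 3: decoupling.} Let $w_i$ be the path formed by the increments of $L$ over $I_i$, let $w_i'$ be independent copies, and put $W_i=w_i-w_i'$. Replacing any subset of the $w_i$ in $L$ by their copies gives $2^j$ paths. By $j$ applications of the Cauchy--Schwarz inequality, $c$ vanishes on all of them with probability at least $\PP(c[L]=0)^{2^j}$. The alternating sum of these $2^j$ values is $j!\,\bc(W_1,\dots,W_j)$. Therefore
\begin{equation}\label{eq:dec}
\PP(c[L]=0)^{2^j}\le\PP\big(\bc(W_1,\dots,W_j)=0\big).
\end{equation}

\emph{Step 4: one argument at a time.} Let $A_i$ be the event that $\bc(W_1,\dots,W_i,\cdot\,,\dots,\cdot)$ does not vanish on all tuples of kicks with times in $I_{i+1}\times\dots\times I_j$. Then $A_0$ is certain, and $A_j$ is the complement of the event on the right of \eqref{eq:dec}. Condition on $W_1,\dots,W_i$ in $A_i$. We can fix kicks in $I_{i+2},\dots,I_j$ such that
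\[
\la K(s),e\ra:=\bc\big(W_1,\dots,W_i,e\ind_{[s,\infty)},\text{the fixed kicks}\big)
\]
defines a smooth function $K:I_{i+1}\to E$ which is not identically zero. With $W_{i+1}$ in the free position, the form equals
\[
\xi:=\int_{I_{i+1}}\la K(s),\ud W_{i+1}(s)\ra.
\]
Indeed, both sides agree on step paths and are continuous in the supremum norm, the integral by integration by parts.

If $\Sigma K\not\equiv0$, then $\xi$ has an independent Gaussian summand and is atomless. Otherwise, let $N$ be the number of jumps of $W_{i+1}$ which contribute a nonzero term to $\xi$. It is a Poisson variable with mean
\[
2\int_{I_{i+1}}\nu\big(z:\la K(s),z\ra\ne0\big)\,\ud s\in[0,\infty].
\]
The process $W_{i+1}$ is symmetric, so its jumps have independent fair signs. Erd\H os's inequality \cite{Er} says that a sum of $m$ nonzero numbers with such signs takes any given value with probability at most $\binom{m}{\lfloor m/2\rfloor}2^{-m}\le(1+m)^{-1/2}$. We apply it to the jumps above a threshold and let the threshold tend to $0$. This gives $\PP(\xi=0)\le\EE(1+N)^{-1/2}$.

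In the atomless case the integrand above is infinite wherever $K\ne0$, so $N=\infty$ and $\PP(\xi=0)=0$. In the analytic case $K\ne0$ almost everywhere. By the definition of $E$, lower semicontinuity and compactness, $\nu(z:\la p,z\ra\ne0)\ge c_0>0$ for all unit vectors $p\in E$ with $\Sigma p=0$. So $N$ has mean at least $2c_0S$.

In both cases $\PP(A_i\setminus A_{i+1})$ is as small as we like. By \eqref{eq:dec}, $\PP(c[L]=0)=0$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:2} and~\ref{t:3}}
Theorem~\ref{t:2}(1) follows from Lemma~\ref{l:M}. Proposition~\ref{p:step} is Theorem~\ref{t:3}(1). Together with Proposition~\ref{p:01} and monotonicity, it gives Theorem~\ref{t:2}(2) and Theorem~\ref{t:3}(3). Example~\ref{ex:stair} gives Theorem~\ref{t:3}(4).

It remains to treat typical points and the worst case. By Sternberg's theorem \cite{St}, a smooth sink is smoothly conjugate to a polynomial field containing only resonant terms. The solutions of such a field are finite sums of exponentials, multiplied by polynomials in time and in the initial point. Expanding $y^k$ to high order in these coordinates gives, for $x$ near $0$ in $M$ and any given $A$,
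\[
y^k(X^0_t(x))=\sum_\lambda e^{-\lambda t}p_\lambda(t,x)+O(e^{-At}).
\]
The sum is finite, and $p_\lambda$ is polynomial in $t$ and smooth in $x$. Since $DB(0)$ is block triangular, the derivative of the sum at $x=0$ along the $k$-th block is $e^{-tQ_k}$. So for every eigenvalue $\lambda$ of $Q_k$, some coefficient of $p_\lambda$ has a nonzero differential at $0$. Near $0$ it vanishes only on a null set, and outside that set $\lambda_{0,k}\le\operatorname{Re}\lambda$.

Every orbit enters any given neighbourhood of $0$, and $\lambda_{0,k}$ is constant along orbits. Hence for almost every $x\in M$ we have $\lambda_{0,k}\le q_k$ for all $k$. For such $x$, $\theta(w)=\theta_*$ for every $w$, and Proposition~\ref{p:step} gives \eqref{eq:t2} with $\theta^x=\theta_*$. A compact set of positive volume contains such a point, which gives the worst-case lower bound. The upper bound is Lemma~\ref{l:relax}b) with $1/s<\gamma<1/\theta_*$.\qed

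\appendix
\section{\textbf{The invariant measure and the graded chart}}\label{a:A}
\subsection{Proof of Proposition~\ref{p:inv}}
Let $U\ge0$ be a smooth, radial and nondecreasing function, with $U=0$ for $|x|\le R$ and $U=\ln|x|$ for $|x|\ge R'$, where $R'$ is large. Its first two derivatives are bounded, and $|U(x+z)-U(x)|\le C\ln(1+|z|)$. By Hypothesis~\ref{h:log} and dominated convergence, the generator $\mathcal L_\e$ of \eqref{eq:sde} satisfies
\[
\mathcal L_\e U\le-\delta\ind_{\{|x|\ge R'\}}+\eta_\e,\qquad\eta_\e\to0.
\]
This excludes explosion, and the process is then Feller by pathwise continuity in $x$. For $\eta_\e<\delta$ it is a Foster--Lyapunov condition with respect to a compact set. Such a condition gives an invariant distribution for a Feller process \cite[Theorem~4.5]{MT}, and we may apply this on any closed set which the process cannot leave. Finally, Dynkin's formula gives
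\[
\frac1T\int_0^T\PP(|X^\e_t(x)|\ge R')\,\ud t\le\min\Big\{1,\frac{U(x)}{\delta T}+\frac{\eta_\e}{\delta}\Big\}.
\]
Integrating against $\mu^\e$ and letting $T\to\infty$ gives $\mu^\e(|x|\ge R')\le\eta_\e/\delta$.\qed

\subsection{Proof of Lemma~\ref{l:M}}
Let $\mathfrak g$ be the Lie algebra generated by $b$ and $E$. By Nagano's theorem \cite{Na}, $\RR^d$ is partitioned into connected immersed analytic manifolds, called leaves, whose tangent space at each point $x$ is $\mathfrak g(x)$. Put $M=\{x:\dim\mathfrak g(x)\le n\}$. This is a closed union of leaves.

Choose $F_1,\dots,F_n\in\mathfrak g$ whose values at $0$ form a basis of $V_\kappa=\mathfrak g(0)$. Near $0$, the set $M$ is contained in
\[
M'=\{x:b(x)\in\operatorname{span}(F_1(x),\dots,F_n(x))\}.
\]
The set $M'$ is defined by $d-n$ equations, whose differential at $0$ is $Q$ modulo $V_\kappa$. This map is onto, so $M'$ is an $n$-dimensional submanifold near $0$. It contains a piece of the $n$-dimensional leaf through $0$, and that leaf lies in $M$. Hence $M=M'$ near $0$.

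Every orbit converges to $0$, and the flow preserves $M$ and its complement. So $M$ is an $n$-dimensional analytic submanifold everywhere. Being a union of leaves, it is tangent to $b$ and invariant under translations by $E$. The process $U=X^\e-\e L$ solves $\dot U=-b(U+\e L_t)$, and this time-dependent field is tangent to the closed manifold $M$. Therefore $U$, and with it $X^\e$, can neither leave nor enter $M$.\qed

\subsection{Proof of Lemma~\ref{l:chart}}
This is the graded approximation of \cite{BS,He}; we include a short proof. Choose brackets $F_1,\dots,F_n$, where $F_i$ has exactly $k_i$ factors from $E$, such that the vectors $F_i(0)$ with $k_i\le k$ form a basis of $V_k$ for every $k$. Let the first of them be a basis of $E$. Put
\[
g_y=\exp(y_1F_1)\circ\dots\circ\exp(y_nF_n).
\]
Then $y\mapsto g_y(0)$ is the inverse of a chart of $M$. The translations are applied last, which gives a).

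Let $F$ be a bracket with $k\ge0$ factors from $E$, and let $f(y)$ be $F$ written in the chart. Pulling back by $g_y$, we obtain in the basis $(F_i(0))$
\[
(g_y^*F)(0)=A(y)f(y).
\]
The $i$-th column of $A(y)$ is the value at $0$ of the pull-back of $F_i$ by $\exp(y_{i+1}F_{i+1})\circ\dots\circ\exp(y_nF_n)$. In particular $A(0)=I$.

The Taylor coefficient of $y^\alpha$ in $(g_y^*F)(0)$ is $(\operatorname{ad}_{F_n}^{\alpha_n}\cdots\operatorname{ad}_{F_1}^{\alpha_1}F)(0)/\alpha!$, which lies in $V_{k+\sum k_i\alpha_i}$. Hence $r^k\delta_r^{-1}(g_{\delta_ry}^*F)(0)$ stays bounded as $r\to0$. For the same reason $\delta_r^{-1}A(\delta_ry)\delta_r$ stays bounded, and its determinant tends to $1$. So $r^k\delta_r^{-1}f(\delta_ry)$ stays bounded. This means that the $i$-th component of $f$ has no Taylor monomial of weight less than $k_i-k$.

For $F=b$ this gives b). In general it shows that $r^k\delta_r^{-1}\circ f\circ\delta_r$ converges in $\mathcal C^\infty_{\rm loc}$ to a homogeneous polynomial field $\hat F$. These limits commute with brackets, they fix the elements of $E$, and $\hat F_i(0)$ is the $i$-th basis vector. This gives c).\qed

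\section{\textbf{Total variation estimates}}\label{a:B}
\subsection{The rank condition}
Let $J_t$ be the derivative of $z\mapsto\hat Z_t(z)$. It is continuous in $t$ and satisfies $\frac{\ud}{\ud t}J_t^{-1}=J_t^{-1}D\hat B(\hat Z_t)$. Write $u_s=L_s-L_{s-}$ and $\Delta_uF=F(\cdot+u)-F$. Let $\rR_T(z)$ be the span of the vectors
\[
J_s^{-1}e\quad(e\in\Ran\Sigma),\qquad J_s^{-1}\Delta_{u_s}\hat B(\hat Z_{s-}),\qquad 0\le s\le T.
\]

\begin{lem}\label{l:rank}
$\pi(T):=\sup_z\PP(\rR_T(z)\ne\RR^n)$ tends to $0$ as $T\to\infty$.
\end{lem}
\begin{proof}
\emph{Step 1: a finite-dimensional space of fields.} Let $\fh$ be the smallest vector space which contains the fields $\partial_e\hat B$, $e\in E$, and is stable under $[\hat B,\cdot]$ and under all $\partial_e$, $e\in E$. It is spanned by homogeneous polynomial fields whose $k$-th block has weight less than $k$. So it has finite dimension. On polynomials, $\Delta_u=e^{\partial_u}-1$ and $\partial_u=\ln(1+\Delta_u)$ are finite sums. In particular $\fh$ is stable under $\Delta_u$ and contains $\Delta_u\hat B$ for $u\in E$.

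The values of $E+\fh$ at $0$ span $\RR^n$. This is Lemma~\ref{l:chart}c), or the assumption $V_1=\RR^d$ in Theorem~\ref{t:1}. For $F\in E+\fh$ we have $[F,\hat B]\in\fh$ and $[F,\hat B](0)=D\hat B(0)F(0)$, and $D\hat B(0)$ is invertible. So the values of $\fh$ span $\RR^n$ at $0$. By continuity and homogeneity they do so at every point.

For $p\in\RR^n\setminus\{0\}$, the formula $\phi_t(F)=\la p,J_t^{-1}F(\hat Z_t)\ra$ therefore defines a nonzero element $\phi_t\in\fh^*$. By It\^o's formula,
\begin{equation}\label{eq:ito}
\begin{split}
\phi_t(F)=\phi_0(F)&-\int_0^t\phi_s([\hat B,F])\,\ud s+\sum_i\int_0^t\phi_{s-}(\partial_iF)\,\ud L^i_s\\
&+\frac12\sum_{i,l}\Sigma_{il}\int_0^t\phi_s(\partial_i\partial_lF)\,\ud s+\sum_{s\le t}\phi_{s-}(\Delta_{u_s}F-\partial_{u_s}F),
\end{split}
\end{equation}
where $i,l$ run over coordinates of $E$. In the setting of Theorem~\ref{t:1} the fields in $\fh$ are constant and the last three terms vanish, so there $L$ need not take values in $E$. Equation \eqref{eq:ito} is a closed linear equation in $\fh^*$, and it can be solved from any $\phi_0\in\fh^*$.

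\emph{Step 2: one unit of time.} Let $\mathcal N(\phi_0)$ be the event that, for all $0<t<1$,
\[
\phi_t(\partial_e\hat B)=0\quad\text{for all }e\in\Ran\Sigma,\qquad\text{and}\qquad\phi_{t-}(\Delta_{u_t}\hat B)=0.
\]
We claim that $\PP(\mathcal N(\phi_0))=1$ implies $\phi_0=0$. Assume the former, and let $\fn$ be the space of all $F\in\fh$ such that almost surely $\phi_t(F)=0$ for all $t<1$.

Let $F\in\fn$. The jumps $\phi_{t-}(\Delta_{u_t}F)$ of $\phi_t(F)$ vanish. By the compensation formula, almost surely $\phi_{t-}(\Delta_uF)=0$ for $\ud t\otimes\nu$-almost all $(t,u)$. By continuity in $u$ and right continuity in $t$, we get $\Delta_uF\in\fn$ for all $u\in\supp\nu$. So $\fn$ is stable under these $\Delta_u$, and hence under the corresponding $\partial_u$. The continuous martingale part of $\phi_t(F)$ also vanishes, so $\partial_eF\in\fn$ for $e\in\Ran\Sigma$.

Thus $\fn$ is stable under $\partial_e$ for every $e\in E$. For $F\in\fn$ the last three terms of \eqref{eq:ito} are then zero, and therefore $[\hat B,F]\in\fn$.

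By assumption $\partial_e\hat B\in\fn$ for $e\in\Ran\Sigma$. The same compensation argument gives $\Delta_u\hat B\in\fn$ for $u\in\supp\nu$, and hence $\partial_u\hat B\in\fn$. By minimality $\fn=\fh$, which proves the claim.

For a fixed path, the set of $\phi_0$ for which $\mathcal N(\phi_0)$ occurs is a linear subspace, hence closed. By Fatou's lemma, $\phi_0\mapsto\PP(\mathcal N(\phi_0))$ is upper semicontinuous. Compactness of the unit sphere gives $c>0$ with $\PP(\mathcal N(\phi_0))\le1-c$ for all $\phi_0\ne0$.

\emph{Step 3: iteration.} Let $m$ be an integer with $\rR_m\ne\RR^n$. Choose $p\ne0$ orthogonal to $\rR_m$, measurably with respect to the past. If $\rR_{m+1}=\rR_m$, then $p$ is orthogonal to $\rR_{m+1}$. The right derivative of $\la p,J_t^{-1}e\ra$ is $\phi_t(\partial_e\hat B)$. So the event $\mathcal N(\phi_m)$ occurs for the increments of $L$ after time $m$. Consequently, as long as $\rR_m\ne\RR^n$, the dimension grows in the next unit of time with conditional probability at least $c$. Hence $\pi(T)\le\PP(\mathrm{Bin}(\lfloor T\rfloor,c)<n)\to0$.
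\end{proof}

\subsection{Proof of Proposition~\ref{p:TV}}
Fix $T$, a threshold $\rho>0$ and an integer $m$. On $[0,T]$ we decompose
\[
L_t=\sum_{i=1}^Nu_i\ind_{\{t\ge s_i\}}+\sum_{l=1}^mg_lh_l(t)+w_t.
\]
The first sum contains the jumps larger than $\rho$, listed in random order. The functions $h_1,h_2,\dots$ form an orthonormal basis of the Cameron--Martin space of the Gaussian part, and the $g_l$ are the corresponding standard normal coordinates. (The second sum is absent if $\Sigma=0$.) Condition on $N$, on the $u_i$ and on $w$. Then $\vartheta=(s_1,\dots,s_N,g_1,\dots,g_m)$ has a continuous positive density on $(0,T)^N\times\RR^m$. Write
\[
G_\e(\vartheta)=Z^\e_T(z_\e),\qquad G(\vartheta)=\hat Z_T(z).
\]

For $\vartheta$ in a bounded set and small $\e$, the trajectories stay in a fixed compact set, and in particular in the chart. The driving path is bounded and depends on $\vartheta$ in a Lipschitz way in $L^1([0,T])$. So $G$ and $G_\e$ are Lipschitz there, and $G_\e\to G$.

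Call $\vartheta$ \emph{regular} if the $s_i$ are distinct continuity points of $w$. Almost every $\vartheta$ is regular. Delaying the $i$-th jump by a small time $h$ changes the state by $h\,\Delta_{u_i}\hat B(\hat Z_{s_i-})+o(h)$. At regular points we therefore have
\begin{equation}\label{eq:der}
\partial_{s_i}G=J_TJ_{s_i}^{-1}\Delta_{u_i}\hat B(\hat Z_{s_i-}),\qquad
\partial_{g_l}G=J_T\int_0^TJ_s^{-1}\dot h_l(s)\,\ud s.
\end{equation}
The same formulas hold for $G_\e$, with $B_\e$ and its Jacobian. Since $B_\e\to\hat B$ in $\mathcal C^1_{\rm loc}$, they show that for regular $\vartheta_0$ both $DG(\vartheta)$ and $DG_\e(\vartheta)$ tend to $DG(\vartheta_0)$ as $\e\to0$ and $\vartheta\to\vartheta_0$ through regular points.

Let $\Gamma$ be the set of regular points at which $DG$ is onto. Fix $\vartheta_0\in\Gamma$ and put $A=DG(\vartheta_0)$. Choose $n$ coordinates on which $A$ is invertible. Let $\zeta>0$ be small, and let $C$ be a small enough cube of side $r$ centred at $\vartheta_0$. For small $\e$, the maps $G$ and $G_\e$ differ on $C$ from $G(\vartheta_0)+A(\vartheta-\vartheta_0)$ by functions of size $O(\zeta r)$ and Lipschitz constant at most $\zeta$.

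Freeze the other coordinates. On the resulting slice both maps are bi-Lipschitz. Their Jacobians are $1+O(\zeta)$ times that of the affine map, and their images lie within $O(\zeta r)$ of its image. So both send the uniform law on the slice to an absolutely continuous law, within $O(\zeta)$ in total variation of the uniform law on one and the same parallelepiped. The constants depend only on $A$, and the density of $\vartheta$ is nearly constant on $C$.

Given $\eta>0$, every point of $\Gamma$ is thus the centre of arbitrarily small cubes $C$ on which
\[
\limsup_{\e\to0}\dtv\big(\mathrm{Law}(G_\e\mid\vartheta\in C),\mathrm{Law}(G\mid\vartheta\in C)\big)\le\eta.
\]
By Vitali's theorem, almost all of $\Gamma$ is covered by countably many disjoint cubes of this kind. Sum over the cubes, let $\eta\to0$, and remove the conditioning by Fatou's lemma. We obtain
\[
\limsup_{\e\to0}\dtv\big(Z^\e_T(z_\e),\hat Z_T(z)\big)\le\PP(DG\text{ is not onto}).
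\]
The same probability bounds the singular mass of the law of $\hat Z_T(z)$.

Finally, let $\rho\downarrow0$ and $m\uparrow\infty$. For a given path of $L$, the span of the vectors \eqref{eq:der} increases to $J_T\rR_T(z)$. So the right-hand side decreases to $\PP(\rR_T(z)\ne\RR^n)\le\pi(T)$, and Lemma~\ref{l:rank} completes the proof.\qed

\end{document}
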